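\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of local estimates for conformal\\
curvature equations near a totally geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local gradient and Hessian estimates of He and
Sheng for fully nonlinear equations involving the modified Schouten tensor
$A^t$. One test function handles both elliptic branches, in the interior and
along a totally geodesic boundary, under weaker hypotheses. At the endpoint
$t=1$ we show by an example that their boundary estimate is false as stated, and
we prove it when a conformally invariant part of the Cotton tensor vanishes on
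the boundary.
\end{abstract}

\section{Introduction}

On a Riemannian manifold $(M^n,g)$ with $n\ge3$, consider the tensors
\[
A^t_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{tR_g}{2(n-1)}\,g\Big),
\qquad t\in\mathbb R,
\]
of Gursky and Viaclovsky \cite{GV}. The Schouten tensor is $A=A^1_g$. For
$\tilde g=e^{-2u}g$ one has
\[
A^t_{\tilde g}=\nabla^2u+\theta(\Delta u)g+du\otimes du
-\frac{2-t}2|\nabla u|^2g+A^t_g,\qquad \theta=\frac{1-t}{n-2}.
\]
Prescribing a symmetric function of the eigenvalues of $A^t_{\tilde g}$, as in
the $\sigma_k$-Yamabe problem of Viaclovsky \cite{V}, is therefore a fully
nonlinear equation for $u$. A totally geodesic boundary stays totally geodesic
exactly when the normal derivative of $u$ vanishes.

Interior estimates for such equations were proved by Guan and Wang \cite{GW} and
by S.~Chen \cite{Cn1}, among others. At the boundary there are two methods. The
first goes back to Lions, Trudinger and Urbas \cite{LTU}. It starts from a
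gradient bound and estimates the double normal derivative by a barrier; see
\cite{JLL,LZ,CW}, which treat more general boundary conditions than we do. The
second, due to Chen \cite{Cn2,Cn3}, shows that a second order test function has
no boundary maximum. He and Sheng \cite{HS} applied it to the equations below.
For totally geodesic boundaries see also Jin \cite{J}. Our purpose is to
simplify the proof of the estimates in \cite{HS} and to correct one endpoint
case.\footnote{All statements and numbers quoted from \cite{HS} refer to its
arXiv text. We have not seen the journal version, nor the full text of \cite{J}.}

We use the setting of \cite{HS}. Write $\sigma_k$ for the elementary symmetric
functions and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}\subset\mathbb R^n$. Fix
an open symmetric convex cone $\Gamma$ with
$\Gamma_n\subset\Gamma\subset\Gamma_1$, and a symmetric function
$F\in C^2(\Gamma)$, homogeneous of degree one, with $F(1,\dots,1)=1$. With
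$F_i=\partial F/\partial\lambda_i$, the structure conditions are:

\smallskip
(A1) $F>0$;

(A2) $F$ is concave;

(A3) $F_i>0$ for all $i$;

(A4) $F_i\ge\varepsilon F/\sigma_1$ for all $i$, with a constant $\varepsilon>0$.

\smallskip\noindent
For functions $a,b$ and a symmetric $2$-tensor $S$, put
\[
W=\pm\big(\nabla^2u+\theta(\Delta u)g+a\,du\otimes du+b|\nabla u|^2g\big)+S,
\qquad c=\pm(\theta a-b).
\]
Throughout, \emph{either $t\le1$ and the upper sign is taken, or $t\ge n-1$ and
the lower sign is taken}. The equation is
\begin{equation}\label{eq}
F(\lambda(W))=f(x,u),\qquad \lambda(W)\in\Gamma,
\end{equation}
where $\lambda(W)$ denotes the eigenvalues with respect to $g$, and $f(x,z)$ is
a positive $C^2$ function.

We work on a geodesic ball $B_r$ with normal coordinates, or on a half ball
$\overline B{}^+_r=\{|x|\le r,\ x_n\ge0\}$ with Fermi coordinates. In the second
case $\Sigma_r=\overline B{}^+_r\cap\{x_n=0\}$ lies in $\partial M$, the index
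$n$ denotes the inner unit normal, and Greek indices are tangential. By
\emph{the data} we mean $n$, $r$, $t$, the constants $\delta_i$ below, the $C^2$
norms of $a,b,S$, the $C^3$ norms of $(g_{ij})$ and its inverse, and
\[
\sup_x\big(f+|\nabla_xf|+|f_z|+|\nabla_x^2f|+|\nabla_xf_z|+|f_{zz}|\big)(x,u(x)).
\]
They do not include $F$, $\Gamma$ or $\inf f$.

\begin{theorem}\label{t1}
Assume {\rm(A1)--(A3)}. Let $\Sigma_r$ be totally geodesic, let $S=\pm A$, and
let $a,b$ be constants with $c\ge\delta_1>0$ and $\pm(a+nb)\le-\delta_3<0$. Let
$u\in C^4(\overline B{}^+_r)$ solve \eqref{eq} with $u_n=0$ on $\Sigma_r$.
Suppose that one of the following holds.

\noindent{\rm Case (a).} $t<1$ or $t>n-1$.

\noindent{\rm Case (b).} $t=1$, {\rm(A4)} holds, $|\nabla_xf|\le\Lambda f$, and
\begin{equation}\label{cotton}
A_{\alpha\beta,n}=0\quad\text{on }\Sigma_r.
\end{equation}
Then
\[
\sup_{\overline B{}^+_{r/2}}\big(|\nabla^2u|+|\nabla u|^2\big)\le C,
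\]
where $C$ depends only on the data and, in Case {\rm(b)}, on $\varepsilon$ and
$\Lambda$.
\end{theorem}

In the interior, $a$, $b$ and $S$ may be variable.

\begin{theorem}\label{t2}
Assume {\rm(A1)--(A3)} and $c\ge\delta_1>0$, and let $u\in C^4(B_r)$ solve
\eqref{eq}. Suppose that one of the following holds on $B_r$.

\noindent{\rm Case (a).} $\min\{2ab+b^2,\,b^2\}\ge\delta_2>0$.

\noindent{\rm Case (b).} $\pm(a+nb)\le-\delta_3<0$.

\noindent
Then $|\nabla^2u|+|\nabla u|^2\le C$ on $B_{r/2}$, where $C$ depends only on the
data.
\end{theorem}

Case (a) of Theorem~\ref{t1} contains the main theorem \cite[Theorem 1]{HS} for
every $t<1$, and all of \cite[Theorem 3]{HS}. Theorem~\ref{t2} contains
\cite[Theorems 2 and 4]{HS}. (For the lower sign, the hypotheses $a\ge0$ and
$a+nb\ge\delta_3$ made there give $c\ge\delta_3/n$.) In these cases we do not
need the assumptions (A4), $|\nabla f|\le\Lambda f$, $|f_z|\le\Lambda f$,
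$a\ge0$ or $\Gamma\subset\Gamma_2$ of \cite{HS}. The dependence of $C$ on the
fixed parameter $t$ is discussed in Remark~\ref{rt}.

For $t=1$, \cite[Theorem 1]{HS} is stated without \eqref{cotton}. We do not
prove that statement, because it is false, even when the metric and the equation
are fixed.

\begin{theorem}\label{t3}
Let $n=4$, $t=1$, $a=1$, $b=-\frac12$, $S=A$ and $f\equiv1$. The function
$F=\frac12\sigma_1^{1/2}\sigma_4^{1/8}$ satisfies {\rm(A1)--(A4)} on $\Gamma_4$.
There are a compact manifold with totally geodesic boundary, a half ball
$\overline B{}^+_r$ in it, and smooth solutions $u^s$ of \eqref{eq} on
$\overline B{}^+_r$ with $u^s_n=0$ on $\Sigma_r$, such that
$u^s_{nn}(0)\to\infty$ as $s\downarrow0$.
\end{theorem}

On a totally geodesic boundary, $A_{\alpha\beta,n}$ equals the component
$A_{\alpha\beta,n}-A_{\alpha n,\beta}$ of the Cotton tensor. So \eqref{cotton}
holds for locally conformally flat metrics. It corresponds to condition (T2) of
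\cite[Theorem 5]{Cn3}, which is the closest earlier result to Case (b) of
Theorem~\ref{t1}. The proof in \cite{HS} seeks to arrange \eqref{cotton} at a
point by a conformal change. This is impossible in general; see
Remark~\ref{rc}.

Our proof applies the maximum principle to
\begin{equation}\label{Q}
Q=2\tr Z+|Z|,\qquad\text{where}\quad Z=\nabla^2u+a\,du\otimes du
\end{equation}
and $|Z|$ is the Hilbert--Schmidt norm. The test function $\tr Z$, and the
cancellation that makes it work, are due to Chen \cite{Cn1}. From
\cite{Cn2,Cn3} we take the exponential weight in $x_n$ and the idea of reading
off $u_{nnn}$ from the equation. Convex functions of the second derivatives are
also a familiar tool for concave equations.

The simplification has three sources. First, we obtain the cancellation from one
symmetry, \eqref{sym}, which gives an inequality for the whole tensor $Z$ on
both branches. Second, $Q$ is comparable to $|\nabla^2u|+|\nabla u|^2$ when it
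is large, whatever the cone. So no further step from the Laplacian to the
Hessian is needed, and there are no cases at the maximum point. Third, the
boundary step takes a few lines in the given metric, with no eigenvalue problem,
conformal normal coordinates or transformed equation.

Section 2 collects three elementary lemmas. Theorems~\ref{t1} and~\ref{t2} are
proved in Section 3. Section 4 contains the example, which those proofs do not
use.

\section{Preliminaries}

Subscripts on functions, and subscripts after a comma, denote covariant
derivatives in an orthonormal basis. In Sections 2 and 3, $C$ is a positive
constant with the dependence allowed in the theorem being proved. Set
\[
N=1+|\nabla^2u|+|\nabla u|^2,\qquad \tilde f(x)=f(x,u(x)).
\]
In terms of $Z$,
\begin{equation}\label{WZ}
W=\pm\big(Z+\theta(\tr Z)g\big)-c|\nabla u|^2g+S.
\end{equation}
At a given point, choose an orthonormal eigenbasis $e_1,\dots,e_n$ of $W$ and
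define the numbers
\[
T=\sum_iF_i,\qquad p_i=F_i/T,\qquad m_i=\pm(p_i+\theta).
\]
They will never be differentiated. Since $p_i>0$ and $\sum p_i=1$,
\begin{equation}\label{m}
\frac{\operatorname{dist}(t,[1,n-1])}{n-2}\le m_i\le1+|\theta|,
\qquad
\pm\sum_ip_i(X_{ii}+\theta\tr X)=\sum_im_iX_{ii}
\end{equation}
for every symmetric tensor $X$.

\begin{lemma}\label{l1}
We have $T\ge1$ and $\lambda_{\min}(W)\le\tilde f$. For every vector $\xi$,
\[
\sum_ip_iW_{ii,\xi}=\tilde f_\xi/T,\qquad
\sum_ip_iW_{ii,\xi\xi}\ge\tilde f_{\xi\xi}/T.
\]
\end{lemma}

\begin{proof}
Homogeneity gives $\sum F_i\lambda_i=F$. Concavity then gives
$1=F(1,\dots,1)\le F+\sum F_i(1-\lambda_i)=T$, and so
$\lambda_{\min}\le\sum p_i\lambda_i=\tilde f/T\le\tilde f$. It is standard that
$X\mapsto F(\lambda(X))$ is a concave $C^2$ function of the symmetric matrix
$X$, with derivative $\operatorname{diag}(F_i)$ at a diagonal matrix
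\cite{B,CNS}. Now differentiate \eqref{eq} once and twice.
\end{proof}

\begin{lemma}\label{l2}
Under the hypotheses of Theorem~\ref{t1} or~\ref{t2},
\[
Q\le CN,\qquad N\le C\max\{Q,1\},\qquad N\le C(1+|\nabla^2u|).
\]
\end{lemma}

\begin{proof}
The first inequality is clear. Since $\pm(1+n\theta)\ge1$ and
\[
0<\tr W=\pm(1+n\theta)\tr Z-nc|\nabla u|^2+\tr S,
\]
we have $\tr Z\ge-C$ and $|\nabla u|^2\le C(1+|Z|)$. Hence $|Z|\le Q+C$ and
$N\le C(1+|Z|)$, which proves the second inequality.

For the third, let $B=\pm(a\,du\otimes du+b|\nabla u|^2g)$, so that
$|W-B|\le C(1+|\nabla^2u|)$. Because $\tr W>0$ and $\lambda_{\min}(W)\le C$, it
suffices to know that at each point
\[
\tr B\le-C^{-1}|\nabla u|^2\qquad\text{or}\qquad B\ge C^{-1}|\nabla u|^2g.
\]
If $\pm(a+nb)\le-\delta_3$, the first alternative holds. In Case (a) of
Theorem~\ref{t2} we have $2b(a+b)\ge b^2\ge\delta_2$. So $b$ and $a+b$ have the
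same sign and modulus at least $\frac12\sqrt{\delta_2}$. The eigenvalues of $B$
are $\pm b|\nabla u|^2$ and $\pm(a+b)|\nabla u|^2$, so one of the alternatives
holds again.
\end{proof}

\begin{lemma}\label{l3}
Let $\Sigma_r$ be totally geodesic, let $a$ be constant, and let $u$ be any
$C^3$ function with $u_n=0$ on $\Sigma_r$. Then on $\Sigma_r$
\[
A_{\alpha n}=0,\qquad Z_{\alpha n}=0,\qquad Z_{\alpha\beta,n}=0,\qquad
(|\nabla u|^2)_n=0.
\]
\end{lemma}

\begin{proof}
The unit normal is parallel along $\Sigma_r$. Hence
$R_{\alpha\beta\gamma n}=0$, and so $A_{\alpha n}=0$. For the same reason,
tangential differentiation of $u_n=0$ gives $u_{\alpha n}=0$ and
$u_{\alpha n\beta}=0$. Up to sign, $u_{\alpha\beta n}-u_{\alpha n\beta}$ equals
$\sum_\gamma R_{\gamma\alpha\beta n}u_\gamma+R_{n\alpha\beta n}u_n=0$. Thus
$u_n=u_{\alpha n}=u_{\alpha\beta n}=0$, and the product rule gives the
remaining claims.
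\end{proof}

\section{Proof of Theorems 1 and 2}

At a given point we use the following operators on functions and tensors:
\[
D_\xi=\nabla^2_{\xi,\xi}+2au_\xi\nabla_\xi,\qquad
L=\sum_im_iD_{e_i}-2c\sum_ku_k\nabla_k.
\]
The second order coefficients of $L$ are nonnegative and bounded, by \eqref{m}.
Its first order coefficients are $O(N^{1/2})$.

\begin{lemma}\label{l4}
Under the hypotheses of Theorem~\ref{t1} or~\ref{t2}, at every point where
$Q\ge1$,
\[
LQ\ge C^{-1}Q^2-CQ^{3/2}.
\]
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to $O(N^{3/2})$. By the Ricci identities,
reordering the indices of $\nabla^3u$ costs $O(N^{1/2})$, and reordering those
of $\nabla^4u$ costs $O(N)$. Below, all terms in which $a$ or $c$ is
differentiated are $O(N^{3/2})$. For unit vectors $\xi,\zeta$ the product rule
gives
\[
(D_\xi Z)_{\zeta\zeta}\equiv u_{\zeta\zeta\xi\xi}
+2a\big(u_\zeta u_{\zeta\xi\xi}+u_\xi u_{\zeta\zeta\xi}\big)
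+2au_{\xi\zeta}^2+4a^2u_\xi u_\zeta u_{\xi\zeta}.
\]
Up to reordering indices, the right side is symmetric in $\xi$ and $\zeta$.
Therefore
\begin{equation}\label{sym}
(D_\xi Z)_{\zeta\zeta}\equiv(D_\zeta Z)_{\xi\xi}.
\end{equation}
In the same way,
\begin{equation}\label{grad}
\begin{split}
D_\xi\big(c|\nabla u|^2\big)
&\equiv2c\sum_k\big(u_{k\xi}^2+u_k(u_{k\xi\xi}+2au_\xi u_{k\xi})\big)\\
&\equiv2c\sum_k\big(u_{k\xi}^2+u_kZ_{\xi\xi,k}\big).
\end{split}
\end{equation}
Lemma~\ref{l1} gives $\sum p_i(D_\xi W)_{ii}\ge D_\xi\tilde f/T\ge-CN$. By
\eqref{WZ} and \eqref{m}, this implies
\[
\sum_im_i(D_\xi Z)_{ii}\ge D_\xi\big(c|\nabla u|^2\big)-CN.
\]
Use \eqref{sym} on the left and \eqref{grad} on the right to get
\begin{equation}\label{LZ}
(LZ)_{\xi\xi}\ge2c\sum_ku_{k\xi}^2-CN^{3/2}\qquad\text{for all unit }\xi.
\end{equation}

Where $Q\ge1$ we have $Z\ne0$, so $Q$ is $C^2$ nearby. The function
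$Z\mapsto2\tr Z+|Z|$ is convex, and its gradient $P=2g+Z/|Z|$ has eigenvalues in
$[1,3]$. Hence
\begin{equation}\label{P}
Q_\xi=\langle P,\nabla_\xi Z\rangle,\qquad
Q_{\xi\xi}\ge\langle P,\nabla^2_{\xi,\xi}Z\rangle.
\end{equation}
Applying \eqref{LZ} to an orthonormal eigenbasis of $P$, we obtain
\[
LQ\ge\langle P,LZ\rangle\ge2\delta_1|\nabla^2u|^2-CN^{3/2}.
\]
Lemma~\ref{l2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
After decreasing $r$ slightly, we may assume that $u$ is $C^4$ on the closed
ball. Put
\[
\rho=r^2-|x|^2,\qquad H=\rho^2e^{\kappa x_n}Q,\qquad
\psi=\rho^{-2}e^{-\kappa x_n}.
\]
Here $\kappa=0$ would do, but for the next proof we allow any
$0\le\kappa\le C$. By Lemma~\ref{l2} it suffices to bound $H$ from above. Let
$x_0$ be a maximum point of $H$. We may assume $\rho(x_0)>0$ and $Q(x_0)\ge1$,
since otherwise $H\le C$.

The function $Q-H(x_0)\psi$ has an interior maximum at $x_0$. Also
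$|\nabla\psi|\le C\psi/\rho$ and $|\nabla^2\psi|\le C\psi/\rho^2$. So at $x_0$,
by Lemmas~\ref{l4} and~\ref{l2},
\[
C^{-1}Q^2-CQ^{3/2}\le LQ\le H(x_0)L\psi
\le CQ\big(\rho^{-2}+\rho^{-1}Q^{1/2}\big).
\]
Multiplying by $\rho^2/Q$ gives $\rho^2Q\le C+C(\rho^2Q)^{1/2}$. Hence
$H(x_0)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
\emph{Step 1.} We show that $Q_n\ge-C_1Q$ at every point of $\Sigma_r$ where
$Q\ge1$, with $C_1$ a constant of the allowed kind.

By Lemma~\ref{l3}, $P_{\alpha n}=0$ and $Z_{\alpha\beta,n}=0$. So \eqref{P}
gives
\[
Q_n=P_{nn}Z_{nn,n},\qquad 1\le P_{nn}\le3.
\]
Also $W_{\alpha n}=0$, so we may take the inner normal as the vector $e_n$ of
the eigenbasis of $W$. By \eqref{WZ}, \eqref{m} and Lemma~\ref{l3}, the identity
in Lemma~\ref{l1} with $\xi=e_n$ reads
\[
m_nZ_{nn,n}\pm\sum_ip_iA_{ii,n}=f_{x_n}/T.
\]
In Case (a), $m_n\ge C^{-1}$ by \eqref{m}, so $|Z_{nn,n}|\le C$. In Case (b),
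$m_n=p_n=F_n/T$ and $A_{\alpha\alpha,n}=0$, so (A4) and Lemma~\ref{l2} give
\[
Z_{nn,n}=\frac{f_{x_n}}{F_n}-A_{nn,n}
\ge-\frac\Lambda\varepsilon\tr W-C\ge-CQ.
\]
In both cases $Q_n\ge-C_1Q$.

\emph{Step 2.} Take $\kappa=C_1+1$ and let $x_0$ maximize
$H=\rho^2e^{\kappa x_n}Q$ on $\overline B{}^+_r$. As before we may assume
$\rho(x_0)>0$ and $Q(x_0)\ge1$. If $x_0\in\Sigma_r$, then $\rho_n(x_0)=0$ and
$(\log H)_n=\kappa+Q_n/Q\ge1$ there, which is impossible at a maximum. So $x_0$
is an interior point, and the last paragraph of the preceding proof gives
$H\le C$. Lemma~\ref{l2} now bounds $N$ on $\overline B{}^+_{r/2}$.
\end{proof}

\begin{remark}\label{rt}
The parameter $t$ is not listed among the dependencies in
\cite[Theorem 1]{HS}, although it is listed in Lemma 6 of that paper. It cannot
be omitted. On the flat unit half ball take $F=\sigma_1/n$, $a=0$, $b=-1$,
$f\equiv1$ and $\mu=\theta+\frac1n\ge1$. The equation is
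$\mu\Delta u-|\nabla u|^2=1$. It is solved by
$u=-\mu\log\sin\frac{x_1+2}\mu$, which has $u_n=0$ and
$|\nabla u(0)|=\cot(2/\mu)\to\infty$ as $t\to-\infty$.
\end{remark}

\section{Proof of Theorem 3}

The function $F$ is the geometric mean of $\sigma_1/4$ and $\sigma_4^{1/4}$, so
it is positive and concave on $\Gamma_4$, and $F(1,1,1,1)=1$. Moreover
$F_i=F\big(\frac1{2\sigma_1}+\frac1{8\lambda_i}\big)$. Thus (A1)--(A4) hold with
$\varepsilon=\frac12$. We also have $c=\frac12$, $a+nb=-1$, $a\ge0$ and $f$
constant, so the remaining hypotheses of \cite[Theorem 1]{HS} on the equation
are met.

\medskip\noindent\emph{Step 1. The metric.}
Let $\varphi(x)$ be a smooth positive function on $[0,1]$ which is constant near
$x=1$ and satisfies
\[
\varphi''+(\tfrac12+3x)\varphi=0\ \text{ near }x=0,\qquad
\varphi(0)=1,\quad\varphi'(0)=0.
\]
On $M=[0,1]\times S^1\times S^2$ take $g=dx^2+\varphi(x)^2dy^2+g_{S^2}$, where
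$S^2$ is the unit sphere. The boundary is totally geodesic. Use an orthonormal
frame with $e_1,e_2$ tangent to $S^2$, $e_3=\varphi^{-1}\partial_y$ and
$e_4=\partial_x$. Near $x=0$ the $(x,y)$ factor has Gauss curvature
$K=\frac12+3x$. So $\mathrm{Ric}=\operatorname{diag}(1,1,K,K)$ and
\begin{equation}\label{A}
A=\operatorname{diag}\big(\tfrac14-\tfrac x2,\ \tfrac14-\tfrac x2,\ x,\ x\big).
\end{equation}

\medskip\noindent\emph{Step 2. Reduction to an ordinary differential equation.}
For $s>0$ and $|y|<1$ we seek
\[
u^s=sy+\int_0^xv(\tau)\,d\tau,\qquad v(0)=0.
\]
The Neumann condition then holds. Put $q=s/\varphi$ and
$h=\varphi'/\varphi=O(x)$. The nonzero entries of
$W=\nabla^2u+du\otimes du-\frac12|\nabla u|^2g+A$ are
\begin{align*}
W_{11}=W_{22}&=\tfrac14-\tfrac12(x+v^2+q^2), &
W_{33}&=x+hv+\tfrac12(q^2-v^2),\\
W_{34}=W_{43}&=q(v-h), &
W_{44}&=v'+x+\tfrac12(v^2-q^2).
\end{align*}
Let $\ell>0$ be small, let $0<s\le\ell$, and consider the region
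\[
\mathcal R=\{(x,v):0\le x\le\ell,\ |v|\le x^{2/3}\}.
\]
From now on constants are independent of $s$ and of small $\ell$, and
$X\asymp Y$ means $C^{-1}Y\le X\le CY$. On $\mathcal R$ we have
$|hv|+v^2=O(x^{4/3})$, and therefore
\[
W_{11}\asymp1,\qquad W_{33}\asymp x+s^2,\qquad 0\le W_{34}^2/W_{33}\le C.
\]
Set
\[
w=W_{44}-W_{34}^2/W_{33},\qquad E=2W_{11}+W_{33}+W_{34}^2/W_{33}\asymp1.
\]
Then $W$ is positive definite exactly when $w>0$. Also $\sigma_1=w+E$ and
$\sigma_4=W_{11}^2W_{33}w$. So \eqref{eq} is equivalent to
\begin{equation}\label{w}
w(w+E)^4=\frac{256}{W_{11}^2W_{33}},\qquad w>0.
\end{equation}
As a function of $w\ge0$, the left side increases from $0$ to $\infty$ with
positive derivative. Hence, for each $s$, \eqref{w} has a unique root $w(x,v)$,
which is smooth in a neighborhood of $\mathcal R$. On $\mathcal R$ it satisfies
$w\asymp(x+s^2)^{-1/5}$. The equation has become
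\begin{equation}\label{ode}
v'=w(x,v)+W_{34}^2/W_{33}-x-\tfrac12(v^2-q^2)=w(x,v)+O(1).
\end{equation}

\medskip\noindent\emph{Step 3. Existence on a fixed interval.}
The local solution of \eqref{ode} with $v(0)=0$ is smooth, so its graph lies in
$\mathcal R$ for small $x$. As long as it stays there, $|v'|\le Cx^{-1/5}$, and
so
\[
|v|\le Cx^{4/5}\le\tfrac12x^{2/3},
\]
once $\ell$ is fixed small enough, independently of $s$. Thus the graph cannot
leave $\mathcal R$ before $x=\ell$. All the $u^s$ are therefore smooth solutions
on one half ball centered at a point with $x=y=0$. Finally, \eqref{ode} gives
\[
u^s_{nn}(0)=v'(0)\ge C^{-1}s^{-2/5}-C\longrightarrow\infty
\qquad\text{as }s\downarrow0.
\]
This proves Theorem~\ref{t3}.\qed

\begin{remark}
The same construction works for $F=\sigma_4^{1/4}$ with the constant right side
$f\equiv s^{3/8}$. In that case $w=s^{3/2}/(W_{11}^2W_{33})\le Cx^{-1/4}$, so
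$|v|\le Cx^{3/4}$, while $w\asymp s^{-1/2}$ at $x=0$. Hence, without
\eqref{cotton}, there is no estimate independent of $\inf f$ even for this
operator. Neither example conflicts with the $\sigma_2$ estimates of
\cite{Cn3,CW}.
\end{remark}

\begin{remark}\label{rc}
Let $\bar g=e^{-2\bar u}g$ with $\bar u_n=0$ on a totally geodesic boundary.
Lemma~\ref{l3}, applied to $\bar u$ with $a=1$, gives $\bar A_{\alpha n}=0$ and
$\nabla_n\bar A_{\alpha\beta}=\nabla_nA_{\alpha\beta}$. Replacing $\nabla$ by
the connection of $\bar g$ adds only terms containing $\bar u_n$,
$\bar A_{\gamma n}$ or $g_{\gamma n}$, all of which vanish. So
$A_{\alpha\beta,n}$ is unchanged by these conformal changes. Parts (iii) and
(iv) of \cite[Lemma 5]{HS} would make it vanish at a prescribed point, whereas
$A_{33,4}=1$ in \eqref{A}. This is the step of \cite{HS} that fails.
\end{remark}

\end{document}
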